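\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\sA{{\mathscr A}}
\newcommand\sE{{\mathscr E}}
\newcommand\sF{{\mathscr F}}
\newcommand\sG{{\mathscr G}}
\newcommand\sL{{\mathscr L}}
\newcommand\sM{{\mathscr M}}
\newcommand\sO{{\mathscr O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Chow}{Chow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Strictly nef subsheaves of tangent bundles]{A short proof of the structure theorem for strictly nef subsheaves of tangent bundles}
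\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14J40, 14J60, 32Q45}
\keywords{strictly nef, projective bundle, vector field, hyperbolicity}

\begin{document}

\begin{abstract}
Liu, Ou and Yang proved that a projective manifold is a projective bundle over a hyperbolic manifold as soon as its tangent bundle has a non-zero locally free strictly nef subsheaf. We give a short proof, in which the bundle structure comes from one-parameter limits of fibers and the linear part of a single vector field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mori's solution of the Hartshorne conjecture \cite{Mor79} characterizes projective spaces by the ampleness of the tangent bundle. Much less positivity turns out to be enough. After work of Wahl \cite{Wah83} in rank one and of Campana and Peternell \cite{CP98} in large rank, Andreatta and Wi\'sniewski proved the following.

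\begin{thm}[{\cite{AW01}}]\label{thm:AW}
A complex projective manifold whose tangent bundle has a non-zero ample locally free subsheaf is a projective space.
\end{thm}

A vector bundle $\sF$ is \emph{strictly nef} if $\sO_{\bbP(\sF)}(1)$ has positive degree on every curve. Li, Ou and Yang \cite{LOY19} extended Mori's theorem to strictly nef tangent bundles. Theorem \ref{thm:AW} does not extend in this way: Mumford's ruled surfaces over curves of genus at least two \cite[I, Example 10.6]{Har70} have strictly nef relative tangent bundle. Druel \cite{Dru04} showed that in rank one the only exceptions are $\bbP^1$-bundles. The general case is the main theorem of Liu, Ou and Yang, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.3]{LOY20}}]\label{thm:main}
Let $X$ be a complex projective manifold, and let $\sF\subseteq T_X$ be a locally free strictly nef subsheaf of rank $r>0$. Then there is a $\bbP^d$-bundle $\varphi\colon X\to T$ with $d\geq r$, where $T$ is a hyperbolic projective manifold.
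\end{thm}

\noindent Hyperbolic means that every holomorphic map $\bbC\to T$ is constant, so $T$ may be a point. The proof also shows that either $\sF=T_{X/T}$, or $\sF$ restricts to $\sO_{\bbP^d}(1)^{\oplus r}$ on every fiber. It recovers the two applications given in \cite{LOY20} as well.

\begin{cor}[{\cite[Theorem 1.4, Corollary 1.5]{LOY20}}]\label{cor:main}
In Theorem \ref{thm:main}, let $n=\dim X$. Suppose that $\pi_1(X)$ is virtually abelian, or that $H^0(X,\mathrm{Sym}^i\Omega_X)=0$ for all $i>0$. Then $X\cong\bbP^n$, and $\sF$ is isomorphic to $T_{\bbP^n}$ or to $\sO_{\bbP^n}(1)^{\oplus r}$.
\end{cor}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one, and we keep its outline. One shows that $X$ is uniruled, obtains a $\bbP^d$-bundle on an open subset from \cite{ADK08}, extends it to $X$, and applies a theorem of Yamanoi to the base. Most of the work lies in the extension. The proof becomes shorter in three places.

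\begin{enumerate}
\item \emph{Uniruledness.} In \cite{LOY20} this rests on the structure theory of foliations with numerically trivial canonical class (Loray--Pereira--Touzet, Pereira--Touzet) and on the flatness criterion of H\"oring--Peternell. We observe instead that a Hermitian flat subsheaf of $T_X$ produces an entire curve. The lemmas needed for hyperbolicity exclude such a curve.

\item \emph{Extension.} In \cite{LOY20} one constructs a Mori contraction and proves that it is equidimensional, separately for the two types of $\sF$. This uses almost nef $\mathbb Q$-twisted sheaves, a construction of projectively flat connections, the theorem of Greb--Kebekus--Peternell on fundamental groups of klt spaces, the theorem of Cho--Miyaoka--Shepherd-Barron, Koll\'ar's simultaneous normalization, and Druel's theorem. None of these is used here. We take limits of fibers along curves and show that they are smooth and pairwise disjoint. The locus where this fails is invariant under $\sF$, so it is enough to check one well-chosen point. At that point the assertion is a count of eigenvalues (Lemma \ref{lem:local} and Claim \ref{claim:disjoint}), which is the same for both types of $\sF$.

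\item \emph{Hyperbolicity.} We apply Yamanoi's theorem only to the unitary graded pieces of a filtration. Thus no flat connection has to be constructed. The flat structures in the supplementary statement \cite[Theorem 8.1]{LOY20} are neither used nor reproved.
\end{enumerate}

Apart from textbook material, the proof of Theorem \ref{thm:main} quotes five results. Three of them (Theorems \ref{thm:ADK}, \ref{thm:Nakayama} and \ref{thm:Yamanoi}) are also inputs of \cite{LOY20}. The other two are classical theorems of Miyaoka and of Kobayashi--Ochiai. No result of \cite{LOY20} is assumed, nor is the related later theorem of Ou on foliations with nef anticanonical class \cite{Ou21}.

Several ideas are borrowed. The degree count which keeps lines from breaking, and the use of a monodromy-invariant section to contradict strict nefness, come from \cite[Lemma 6.5 and Section 9]{LOY20}. Sections \ref{sec:subsheaves} and \ref{sec:degeneration} give direct proofs of variants of known statements, whose sources are indicated there. The use of Euler-type vector fields to recognize projective spaces goes back to Mori--Sumihiro \cite{MS78} and Wahl \cite{Wah83}.

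Section \ref{sec:pre} contains the conventions and the lemma on vector fields. Uniruledness is proved in Section \ref{sec:flat}. Sections \ref{sec:subsheaves} and \ref{sec:degeneration} prepare the study of limits of fibers, which is carried out in Section \ref{sec:bundle}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in Section \ref{sec:hyperbolic}.

\section{Preliminaries}\label{sec:pre}

We work over $\bbC$, and varieties and manifolds are irreducible. A \emph{$\bbP^d$-bundle} is a smooth projective morphism with fibers $\bbP^d$. For a vector bundle $\sE$, we write $\bbP(\sE)$ for the bundle of lines in $\sE^*$, and $\zeta$ for the class of $\sO_{\bbP(\sE)}(1)$. We put $\mu(\sE)=c_1(\sE)/\rk\sE$. The value of a bundle map $\sigma$ at a point $z$ is denoted by $\sigma_z$. A bundle map is called injective if it is injective as a map of sheaves.

Let $\sF$ be a strictly nef bundle on $X$. If $\nu\colon C\to X$ is a non-constant map from a smooth projective curve, then every quotient line bundle of $\nu^*\sF$ has positive degree. We only use the following consequences.
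\begin{enumerate}
\item[(S1)] $\sF$ and $\det\sF$ are nef.
\item[(S2)] $\sF$ is \emph{ample on rational curves}, that is, $\nu^*\sF$ is ample for every non-constant $\nu\colon\bbP^1\to X$.
\item[(S3)] If $h\colon W\to X$ is a morphism from a projective manifold and $h^*\sF$ has a numerically trivial quotient line bundle, then $h$ is constant.
\end{enumerate}

\subsection{Three known results}

\begin{thm}[{\cite[Corollary 8.6]{Miy87}}]\label{thm:Miyaoka}
Let $X$ be a projective manifold which is not uniruled, and let $C$ be a general complete intersection curve of sufficiently high multiples of an ample divisor. Then $\Omega_X|_C$ is nef.
\end{thm}

\begin{thm}[{\cite[Proposition 2.7]{ADK08}}]\label{thm:ADK}
Let $X$ be a uniruled projective manifold, and let $\sF\subseteq T_X$ be a non-zero subsheaf whose pullback to a general member of a minimal covering family of rational curves is an ample vector bundle. Then there are a dense open subset $X^\circ\subseteq X$ and a $\bbP^d$-bundle $X^\circ\to T^\circ$ with $\sF|_{X^\circ}\subseteq T_{X^\circ/T^\circ}$.
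\end{thm}

\begin{thm}[{\cite{KO73}, \cite[Theorem 1.1]{Fuj90}}]\label{thm:KO}
Let $\lambda$ be an ample line bundle on a possibly singular projective variety $V$ of dimension $m$. If $\lambda^m=1$ and $h^0(V,\lambda)\geq m+1$, then $(V,\lambda)\cong(\bbP^m,\sO(1))$.
\end{thm}

\subsection{Zeros of vector fields}

A closed analytic subset is \emph{invariant} under a holomorphic vector field if the local flow preserves it, or equivalently if the derivation preserves its reduced ideal. The vector fields leaving a given subset invariant therefore form an $\sO$-module.

We call a zero of a vector field $\xi$ \emph{non-resonant} if no non-empty sum of eigenvalues of the linear part $D\xi$, with repetitions allowed, vanishes. If $\fm$ is the maximal ideal of the point, this says that $\xi$ acts invertibly on $\fm^j/\fm^{j+1}$ for all $j\geq1$.

\begin{lemma}\label{lem:local}
Let $\xi$ be a vector field on a germ $(X,x)$ of an $n$-dimensional complex manifold. Let $e_1,\dots,e_m\colon(\bbC^d,0)\to(X,x)$ be finite holomorphic germs, and let $Z$ be the reduced union of their images. Assume that
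\begin{enumerate}
\item for each $i$ there is a vector field $\xi_i$ with a non-resonant zero at $0$ such that $de_i(\xi_i)=\xi\circ e_i$;
\item the eigenvalues of $D\xi(x)$, counted with multiplicity, are those of $D\xi_1(0)$ together with $n-d$ zeros.
\end{enumerate}
Then $Z$ is smooth and $e_1$ is an isomorphism onto $Z$.
\end{lemma}

\begin{proof}
The local ring $(R,\fm)$ of $Z$ is the image of $\sO_{X,x}$ in $R'=\prod_{i=1}^m\sO_{\bbC^d,0}$. The ring $R'$ is finite over $R$, and the derivation $(\xi_1,\dots,\xi_m)$ of $R'$ restricts to $\xi$ on $R$. Let $\fn$ be the Jacobson radical of $R'$. A power of $\fn$ lies in $\fm R'$, so the Artin--Rees lemma gives $\fn^l\cap R\subseteq\fm^2$ for $l\gg0$. Hence $\fm/\fm^2$ is a subquotient of $\fn/\fn^l$, on which the derivation is invertible by (1). Thus $D\xi(x)$ is invertible on the Zariski tangent space $T_xZ$. By (2) we get $\dim T_xZ\leq d=\dim Z$. So $Z$ is smooth, and $D\xi(x)|_{T_xZ}$ has the same eigenvalues as $D\xi_1(0)$.

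Choose holomorphic volume forms $\omega$ on $Z$ and $\omega_1$ on $(\bbC^d,0)$, and write $e_1^*\omega=J\omega_1$. The germ $J$ is non-zero because $e_1$ is finite. Taking Lie derivatives gives
\[
\xi_1(J)=\bigl(e_1^*\dv_\omega(\xi|_Z)-\dv_{\omega_1}\xi_1\bigr)\,J .
\]
The value of the bracket at $0$ is the difference of the traces of the two linear parts, which is zero. So the linear part of $\xi_1$ kills the lowest homogeneous term of $J$. By non-resonance this term has degree zero, that is, $J(0)\neq0$.
\end{proof}

\section{Projectively flat bundles and uniruledness}\label{sec:flat}

A vector bundle $\sG$ on a projective manifold $W$ is \emph{numerically projectively flat} if $\zeta-p^*\mu(\sG)$ is nef on $p\colon\bbP(\sG)\to W$. The first theorem below is a consequence of the Donaldson--Uhlenbeck--Yau theorem.

\begin{thm}[{\cite[IV, Theorem 4.1]{Nak04}}]\label{thm:Nakayama}
A numerically projectively flat bundle $\sG$ has a filtration by subbundles whose graded pieces $\sG_i$ satisfy $\mu(\sG_i)\equiv\mu(\sG)$ and carry Hermitian metrics with Chern curvature $\alpha_i\cdot\mathrm{id}$, for some $(1,1)$-forms $\alpha_i$.
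\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Yam10}}]\label{thm:Yamanoi}
If a projective manifold $W$ admits a holomorphic map $\bbC\to W$ with Zariski dense image, then
\begin{equation}\label{star}
\text{every linear representation of $\pi_1(W)$ has virtually abelian image.}\tag{$*$}
\end{equation}
\end{thm}

\begin{lemma}\label{lem:entire}
If a projective manifold $X$ is not hyperbolic, then there is a non-constant morphism $W\to X$ from a projective manifold satisfying \eqref{star}.
\end{lemma}

\begin{proof}
Let $W$ be a resolution of the Zariski closure of a non-constant entire curve. The curve lifts to $W$, and Theorem \ref{thm:Yamanoi} applies.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $\sG$ be a numerically projectively flat bundle on a projective manifold $W$ satisfying \eqref{star}. After a finite \'etale cover of $W$, the bundle $\sG$ has a filtration by subbundles whose graded pieces are line bundles of numerical class $\mu(\sG)$.
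\end{lemma}

\begin{proof}
By Theorem \ref{thm:Nakayama} we may assume that $\sG$ has a Hermitian metric with curvature $\alpha\cdot\mathrm{id}$. The Chern connection induces a flat connection on the bundle of lines in $\sG$, with monodromy in the compact linear group $\mathrm{PU}(\rk\sG)$. By \eqref{star}, the identity component of the closure of the monodromy group is a torus. After a finite \'etale cover the monodromy lies in this torus, so it is diagonal in a suitable basis. The coordinate axes then split $\sG$ into parallel line subbundles. These are holomorphic and have curvature $\alpha$, so their class is $\mu(\sG)$.
\end{proof}

\begin{prop}\label{prop:uniruled}
Under the assumptions of Theorem \ref{thm:main}, $X$ is uniruled.
\end{prop}

\begin{proof}
Suppose not, and let $C$ be as in Theorem \ref{thm:Miyaoka}. The map $\Omega_X|_C\to\sF^*|_C$ is generically surjective, so $c_1(\sF)\cdot C\leq0$. Since $c_1(\sF)$ is nef and $C$ is a complete intersection of ample divisors, $c_1(\sF)\equiv0$. Hence the nef bundle $\sF$ is numerically projectively flat.

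Let $\sF_1\subseteq\sF$ be the first step of the filtration in Theorem \ref{thm:Nakayama}. As $c_1(\sF_1)\equiv0$, the $\partial\bar\partial$-lemma allows us to rescale its metric to a flat one. On the universal cover $\widetilde X$, the pullback of $\sF_1$ then has a non-zero parallel section, which is holomorphic and of constant norm. Its image in $T_{\widetilde X}$ is a non-zero holomorphic vector field. Since $X$ is compact, this field is bounded for the complete metric pulled back from a K\"ahler metric on $X$. It therefore integrates to an action of $\bbC$, and a non-constant orbit shows that $X$ is not hyperbolic.

Lemmas \ref{lem:entire} and \ref{lem:flag} now give a non-constant morphism $h\colon W\to X$ such that $h^*\sF$ has a numerically trivial quotient line bundle. This contradicts (S3).
\end{proof}

\section{Subsheaves of relative tangent bundles}\label{sec:subsheaves}

\subsection{Subsheaves of $T_{\bbP^d}$}

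\begin{lemma}\label{lem:Pd}
Let $\sF$ be a bundle of rank $r$ on $\bbP^d$ which is ample on every line, so that $\deg\sF\geq r$. If $\deg\sF=r$, then $\sF\cong\sO(1)^{\oplus r}$. If $\deg\sF>r$, then every injective map $\sigma\colon\sF\to T_{\bbP^d}$ is an isomorphism.
\end{lemma}

\begin{proof}
In the first case $\sF(-1)$ is trivial on every line, hence trivial \cite[I, Theorem 3.2.1]{OSS80}. In the second case, choose $z$ with $\sigma_z$ injective. For each line $\ell\ni z$, the bundle $\sF|_\ell$ has a line bundle summand of degree at least $2$. Since $T_{\bbP^d}|_\ell\cong T_\ell\oplus\sO(1)^{\oplus(d-1)}$, this summand maps isomorphically onto $T_\ell$. Hence $\sigma_z$ is surjective and $r=d$. Now $\det\sigma$ is a non-zero section of a line bundle of degree $d+1-\deg\sF\leq0$, so it vanishes nowhere.
\end{proof}

\begin{defn}
Write $\bbP^d$ as the space of lines in a vector space $V$. An injective map $\sigma\colon\sF\to T_{\bbP^d}$ is \emph{standard} if, for some non-zero subspace $M\subseteq V$, its image is the image of $M\otimes\sO(1)$ under the Euler map $V\otimes\sO(1)\to T_{\bbP^d}$. The space $Q\subseteq\bbP^d$ of lines in $M$ is the \emph{vertex} of $\sigma$.
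\end{defn}

\noindent If $Q=\bbP^d$, then $\sigma$ is an isomorphism. Otherwise $\sF\cong M\otimes\sO(1)$.

\begin{lemma}\label{lem:standard}
Let $\sigma\colon\sF\to T_{\bbP^d}$ be standard with vertex $Q$.
\begin{enumerate}
\item If $z\notin Q$, then $\sigma_z$ is injective. If $z\in Q$, then $\sigma_z$ has image $T_zQ$; its kernel is zero if $Q=\bbP^d$, and one-dimensional otherwise.
\item Let $z\in Q$, and let $v$ be a local section of $\sF$ such that $v(z)$ spans $\ker\sigma_z$. Then the linear part of $\sigma(v)$ at $z$ preserves $T_zQ$ and acts on $T_z\bbP^d/T_zQ$ as a non-zero scalar.
\item Every non-empty Zariski closed subset of $\bbP^d$ which is invariant under the local sections of $\sigma(\sF)$ contains $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any affine chart centered at a point of $Q$, with linear coordinates in which $Q=\{w_{k+1}=\dots=w_d=0\}$. On this chart $\sigma(\sF)$ is generated by
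\[
\partial_{w_1},\ \dots,\ \partial_{w_k}\qquad\text{and}\qquad w_1\partial_{w_1}+\dots+w_d\partial_{w_d},
\]
and these fields form a basis if $k<d$. This gives (1) and (2). For (3), choose a chart which is centered at a given point of $Q$ and meets the subset. The flow of the radial field shows that the subset contains the origin.
\end{proof}

\subsection{Subsheaves of $T_{\bbP(\sE)/W}$}

The next statement is an elementary variant of \cite[Theorem 5.2]{LOY20}, which in turn is modeled on \cite[Lemma 1.2]{CP98}.

\begin{prop}\label{prop:family}
Let $p\colon Y=\bbP(\sE)\to W$ be a $\bbP^d$-bundle over a projective manifold. Let $\sF$ be a bundle of rank $r>0$ on $Y$ which has nef determinant and is ample on the lines in the fibers, and let $\sigma\colon\sF\to T_{Y/W}$ be injective. Assume that $W$ is a curve, or that $\sigma$ is injective on every fiber. Then $\sigma$ is standard on every fiber. Moreover there is a subbundle $\sM\subseteq\sE^*$, with $\sM^*$ numerically projectively flat, such that
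\begin{enumerate}
\item either $\sM=\sE^*$ and $\sigma$ is an isomorphism,
\item or $\sF\cong p^*\sM\otimes\sO_Y(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
The degree of $\sF$ is the same on all fibers. When $W$ is a curve, let $f$ be the class of a fiber.

Suppose that this degree exceeds $r$. By Lemma \ref{lem:Pd}, $\sigma$ is an isomorphism on each fiber on which it is injective. If $W$ is a curve, the divisor of $\det\sigma$ is thus a sum of $m\geq0$ fibers. As $K_{Y/W}^{d+1}=0$, we have
\[
0\leq c_1(\sF)^{d+1}=(-K_{Y/W}-mf)^{d+1}=-m(d+1)^{d+1},
\]
so $m=0$. Under either assumption we obtain (1).

Suppose that the degree is $r$. By Lemma \ref{lem:Pd}, $\sF\cong p^*\sM\otimes\sO_Y(1)$ for a bundle $\sM$ on $W$. The relative Euler sequence gives $p_*(T_{Y/W}(-1))=\sE^*$, so $\sigma$ is induced by an injective map $\sM\to\sE^*$. If $\sigma$ is injective on every fiber, then $\sM$ is a subbundle. If $W$ is a curve, let $\overline\sM$ be the saturation of $\sM$ in $\sE^*$. Then
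\[
0\leq\mu(\sF)^r\cdot\bbP(\overline\sM^{\,*})=\Bigl(\zeta+\frac{\deg\sM}{r}f\Bigr)^r\cdot\bbP(\overline\sM^{\,*})=\deg\sM-\deg\overline\sM,
\]
so $\sM=\overline\sM$. We obtain (2), and $\sigma$ is standard on every fiber.

In both cases $c_1(\sF)=\rk\sM\cdot(\zeta-p^*\mu(\sM^*))$. Restricting this nef class to $\bbP(\sM^*)\subseteq Y$ shows that $\sM^*$ is numerically projectively flat.
\end{proof}

\section{Degeneration of $\bbP^d$ over a curve}\label{sec:degeneration}

The following proposition is essentially due to H\"oring and Novelli \cite[Section 3]{HN13}. Like them, we follow Mori and use the lines meeting a section. Their appeal to the theorem of Cho--Miyaoka--Shepherd-Barron can be avoided, because the space of these lines carries a polarization of degree one. Fujita's argument \cite[Lemma 2.12]{Fuj87} then applies to it.

\begin{prop}\label{prop:degeneration}
Let $p\colon Y\to B$ be a morphism from a normal projective variety onto a smooth curve, which is a $\bbP^d$-bundle over a dense open subset $B^\circ$. Assume that every $1$-cycle which is a limit of lines in the fibers over $B^\circ$ is irreducible and reduced. Then $Y\cong\bbP(\sE)$ over $B$ for some vector bundle $\sE$.
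\end{prop}

\begin{proof}
By Tsen's theorem, $p$ has a section $s$. Consider the lines in the fibers over $B^\circ$ which meet $s(B)$, and let $H$ be the normalization of the closure of this family in $\Chow(Y)$. All members of $H$ are integral rational curves, so the normalized universal family $\pi\colon U\to H$ is a $\bbP^1$-bundle \cite[II.2.8 and II.2.12]{Kol96}. Let $u\colon U\to Y$ and $q\colon H\to B$ be the natural maps.

Over $B^\circ$, the map $u$ is the blowup of the section. Let $S\subseteq U$ be the closure of the exceptional divisor. Since $u(S)=s(B)$ and $u$ is finite on the fibers of $\pi$, the birational map $S\to H$ is finite. As $H$ is normal, $S$ is a section of $\pi$. Identify $S$ with $H$, and put
\[
\lambda=\sO_U(-S)|_S,\qquad \sL=\sO_U(S)\otimes\pi^*\lambda .
\]
For $b\in B^\circ$ we have $(H_b,\lambda)\cong(\bbP^{d-1},\sO(1))$. The bundle $\sL$ is trivial on $S$ and has degree one on the fibers of $\pi$. Let $\sA$ be an ample line bundle on $Y$, of degree $a$ on the lines. Then $u^*\sA\otimes\sL^{-a}$ comes from $H$, and restriction to $S$ shows that it comes from $B$. Hence $u$ contracts exactly those curves in the fibers $U_b$ on which $\sL$ has degree zero.

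\smallskip
\textit{1st Step. $\lambda$ is ample on every fiber $H_b$.}
Let $\Gamma\subseteq H_b$ be a subvariety of dimension $m\geq1$. Since $\sL|_S$ is trivial,
\begin{equation}\label{eq:nakai}
\lambda^m\cdot\Gamma=\sL^{m+1}\cdot\pi^{-1}(\Gamma)=a^{-m-1}(u^*\sA)^{m+1}\cdot\pi^{-1}(\Gamma).
\end{equation}
This number is positive if $u$ is generically finite on $\pi^{-1}(\Gamma)$. That is the case for $m=1$, since $H\to\Chow(Y)$ is finite. Now let $C$ be a curve contracted by $u$. It is not a fiber of $\pi$, so $S\cdot C=-\pi^*\lambda\cdot C<0$, and $C\subseteq S$. Thus $u$ is quasi-finite outside $S$, and \eqref{eq:nakai} is positive for every $m$. The Nakai--Moishezon criterion gives the assertion.

\smallskip
\textit{2nd Step. Construction of $\sE$.}
The fiber $H_b$ is a Cartier divisor in a normal variety, so it has no embedded components. Since $q$ is flat, $\lambda^{d-1}\cdot H_b=1$ and $h^0(H_b,\lambda)\geq d$. By the first step $H_b$ is therefore integral, and Theorem \ref{thm:KO} gives $(H_b,\lambda)\cong(\bbP^{d-1},\sO(1))$ for all $b\in B$. The exact sequence
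\[
0\to\lambda\to\pi_*\sL\to\sO_H\to0
\]
then splits on $H_b$. So $U_b$ is the blowup of $\bbP^d$ at a point, and $\sL|_{U_b}$ is the pullback of $\sO(1)$. By Grauert's theorem, $\sE=(q\pi)_*\sL$ is a bundle of rank $d+1$, and $\sL$ defines a birational morphism $U\to\bbP(\sE)$. This morphism contracts the same curves as the birational morphism $u$. Both targets are normal, so $Y\cong\bbP(\sE)$.
\end{proof}

\section{Proof of the bundle structure}\label{sec:bundle}

Once $X$ is known to be uniruled, the bundle structure needs less than strict nefness.

\begin{thm}\label{thm:bundle}
Let $X$ be a uniruled projective manifold, and let $\sigma\colon\sF\to T_X$ be an injective map from a bundle of rank $r>0$. Assume that $\det\sF$ is nef and that $\sF$ is ample on rational curves. Then there is a $\bbP^d$-bundle $\varphi\colon X\to T$ over a projective manifold, with $d\geq r$, such that $\sigma$ factors through $T_{X/T}$ and is standard on every fiber.
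\end{thm}

\subsection{Setup}

Let $n=\dim X$. Theorem \ref{thm:ADK} gives a $\bbP^d$-bundle $\varphi^\circ\colon X^\circ\to T^\circ$ with $\sigma(\sF)|_{X^\circ}\subseteq T_{X^\circ/T^\circ}$. In particular $d\geq r$. If $T^\circ$ is a point, then $X=\bbP^d$ and Proposition \ref{prop:family} concludes, so we assume $\dim T^\circ>0$. After shrinking, $T^\circ$ is smooth and $\sigma$ is injective on every fiber of $\varphi^\circ$. Let $\delta$ be the degree of $\sF$ on the lines in these fibers. By Lemma \ref{lem:Pd},
\begin{equation}\label{eq:delta}
\delta=r\qquad\text{or}\qquad\delta=r+1=d+1 .
\end{equation}

\subsection{Limits of fibers}

Let $B$ be a smooth projective curve, and let $B^\circ\to T^\circ$ be a morphism from a dense open subset of $B$. Let $Y$ be the normalization of the closure of $Y^\circ=B^\circ\times_{T^\circ}X^\circ$ in $B\times X$, with projections
\[
p\colon Y\to B,\qquad e\colon Y\to X .
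\]
Then $e$ is finite on every fiber of $p$. We replace $B$ by a finite cover, sufficiently ramified over $B\setminus B^\circ$, so that all fibers of $p$ are reduced.

\begin{claim}\label{claim:limit}
The morphism $p$ is a $\bbP^d$-bundle. There is a map $\sigma_Y\colon e^*\sF\to T_{Y/B}$ with $de\circ\sigma_Y=e^*\sigma$, and it is standard on every fiber.
\end{claim}

\begin{proof}
\textit{1st Step. $\sigma_Y$ exists on the smooth locus $Y^{\rm sm}$ of $p$.}
This is a form of the familiar lifting of derivations to a normalization; compare \cite[Section 4]{ADK08}. The map $de\colon T_{Y^{\rm sm}/B}\to e^*T_X$ has rank $d$ on $Y^\circ$. It also has rank $d$ at a general point of each component of each fiber, because the fibers are reduced and $e$ is finite on them. So it is the inclusion of a subbundle outside a subset of codimension at least two. There $e^*\sigma$ takes values in this subbundle, as it does so on $Y^\circ$. The resulting map extends to $Y^{\rm sm}$ by Hartogs' theorem.

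\smallskip
\textit{2nd Step. Limits of lines are irreducible and reduced.}
Such a limit is a cycle of rational curves in a fiber of $p$. The degree of $e^*\sF$ is $\delta$ on the cycle and at least $r$ on each component. We are done if $\delta<2r$. By \eqref{eq:delta}, the only other case is $r=d=1$ and $\delta=2$. Then $Y$ is a surface, and we must show that the fibers of $p$ are irreducible.

Let $\widetilde Y\to Y$ be the minimal resolution. In each fiber of $\widetilde Y\to B$, mark the strict transform of one component of the fiber of $Y$. It has multiplicity one. A reducible fiber of a smooth ruled surface contains a $(-1)$-curve other than any given component of multiplicity one, because the canonical class has degree $-2$ on the fiber. We can therefore contract all unmarked components, and obtain a morphism $g\colon\widetilde Y\to Y'$ onto a $\bbP^1$-bundle over $B$.

Let $N$ be the pullback of $c_1(\sF)$ to $\widetilde Y$. Outside a finite set, $Y'$ is isomorphic to an open subset of $Y^{\rm sm}$. As $\sigma_Y$ is an isomorphism on $Y^\circ$, we get $g_*N\equiv-K_{Y'/B}-mf$, where $m\geq0$ and $f$ is a fiber. Write $N=g^*g_*N+E$ with $E$ exceptional. Since $N$ is nef,
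\[
0\leq N^2=-4m+E^2 .
\]
The intersection form on exceptional divisors is negative definite, so $E=0$. Hence $N$ has degree zero on all unmarked components. But $e^*\sF$ has positive degree on every component of a fiber of $p$, so these fibers are irreducible.

\smallskip
\textit{3rd Step. Conclusion.}
By Proposition \ref{prop:degeneration} we have $Y\cong\bbP(\sE)$. Thus $\sigma_Y$ is defined on all of $Y$, and Proposition \ref{prop:family} applies to it.
\end{proof}

\subsection{Smoothness and disjointness of the limits}

A \emph{limit fiber} is a finite map $e|_{Y_b}\colon\bbP^d\to X$ obtained from some curve $B$ as above and some point $b\in B$. It comes with the standard map $\sigma_Y|_{Y_b}$. The dimension $k$ of the vertex is the same for all limit fibers: it is $r-1$ if $\delta=r$, and $d$ otherwise.

\begin{claim}\label{claim:disjoint}
Every limit fiber is an embedding. The images of two limit fibers are equal or disjoint.
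\end{claim}

\begin{proof}
Let $e_1,e_2\colon\bbP^d\to X$ be limit fibers, possibly equal. Denote by $\sigma_i\colon e_i^*\sF\to T_{\bbP^d}$ their standard maps, by $Q_i$ the vertices, and by $Z_i$ the images. Give $Z=Z_1\cup Z_2$ the reduced structure. For a local holomorphic section $v$ of $\sF$ on $X$, we write $\sigma_i(v)$ for $\sigma_i(e_i^*v)$. This vector field lifts $\sigma(v)$, so $e_i$ intertwines their local flows.

\smallskip
\textit{1st Step. Reduction to one point.}
Consider the Zariski closed set
\[
\Sigma=\{z\in\bbP^d : e_1\text{ is not an immersion at }z,\text{ or }Z\text{ is singular at }e_1(z)\}.
\]
It suffices to show that $\Sigma$ is empty. Indeed, $Z$ is then smooth along $Z_1$, so $Z_2$ is equal to $Z_1$ or disjoint from it. Moreover $e_1\colon\bbP^d\to Z_1$ is then finite \'etale, and it has degree one because $1=\chi(\sO_{\bbP^d})=\deg e_1\cdot\chi(\sO_{Z_1})$.

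The flow of each $\sigma(v)$ preserves $Z$, hence also its singular locus. So $\Sigma$ is invariant under the fields $\sigma_1(v)$, and these generate $\sigma_1(e_1^*\sF)$. By Lemma \ref{lem:standard}(3), it is enough to find one point of $Q_1$ outside $\Sigma$. Since $e_1$ is finite, there is a point $y\in Q_1$ at which $e_1|_{Q_1}$ is an immersion. Put $x=e_1(y)$. We show that $y\notin\Sigma$ by applying Lemma \ref{lem:local} to the germs of $e_1$ and $e_2$ at all points over $x$, the first germ being that of $e_1$ at $y$.

\smallskip
\textit{2nd Step. A vector field with non-resonant lifts.}
By Lemma \ref{lem:standard}(1) and the choice of $y$, the map $\sigma_x=(de_1)_y\circ\sigma_{1,y}$ has rank $k$ and the same kernel as $\sigma_{1,y}$. Choose local sections $v_0,v_1,\dots,v_k$ of $\sF$ and functions $h_1,\dots,h_k$ vanishing at $x$, such that $v_0(x)$ spans $\ker\sigma_x$ and
\[
dh_j\bigl(\sigma(v_l)\bigr)(x)=\begin{cases}1&\text{if }j=l,\\0&\text{if }j\neq l,\end{cases}\qquad 1\leq j,l\leq k .
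\]
If $k=d$ we take $v_0=0$. If $k<d$, then $v_0(x)\neq0$. For $\tau\in\bbC$ put
\[
v=v_0+\tau\sum_{j=1}^k h_jv_j,\qquad \xi=\sigma(v).
\]

Let $z\in e_i^{-1}(x)$. The field $\sigma(v_0)$ vanishes at $x$, so the integral curve of $\sigma_i(v_0)$ through $z$ stays in the finite set $e_i^{-1}(x)$. Hence $\sigma_i(v_0)$ vanishes at $z$. By Lemma \ref{lem:standard}(1), $z$ lies in $Q_i$ and $v_0(x)$ spans $\ker\sigma_{i,z}$. The $k$ vectors $\sigma_i(v_j)(z)$, $j\geq1$, lie in $T_zQ_i$ and are dual to the covectors $d(e_i^*h_j)(z)$. They are therefore a basis of $T_zQ_i$, and the linear part of $\sigma_i(\sum h_jv_j)$ at $z$ is a projection onto $T_zQ_i$. By Lemma \ref{lem:standard}(2), the eigenvalues of $\sigma_i(v)$ at $z$ are
\[
a_1+\tau,\ \dots,\ a_k+\tau,\ \underbrace{c,\ \dots,\ c}_{d-k},
\]
where the $a_j$ and $c\neq0$ do not depend on $\tau$. A non-empty sum of these numbers is a non-zero affine function of $\tau$. There are countably many such sums and finitely many pairs $(i,z)$. So we can fix $\tau$ such that all these zeros are non-resonant. This is condition (1) of Lemma \ref{lem:local}.

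\smallskip
\textit{3rd Step. The eigenvalues of $\xi$ at $x$.}
Write $e_1=e|_{Y_b}$ with $Y\to B$ as in Claim \ref{claim:limit}. The vector field $\eta=\sigma_Y(e^*v)$ is tangent to the fibers of $p$, and $\eta|_{Y_b}=\sigma_1(v)$ has invertible linear part at $y$. By the implicit function theorem, $y$ is a limit of zeros $y'$ of $\eta$ lying over $B^\circ$.

For such $y'$, the map $e$ identifies the fiber of $p$ through $y'$ with the fiber of $\varphi^\circ$ through $x'=e(y')$. The field $\xi$ vanishes at $x'$ and is tangent to the fibers of the submersion $\varphi^\circ$. So $D\xi(x')$ maps $T_{x'}X$ into the tangent space of the fiber. Its eigenvalues are thus those of the restriction of $\eta$ to the fiber at $y'$, together with $n-d$ zeros. Letting $y'$ tend to $y$ in the characteristic polynomials gives condition (2) of Lemma \ref{lem:local}. Hence $y\notin\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bundle}}

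Let $T$ be the reduced closure of the image of $T^\circ$ in $\Hilb(X)$, and let $\mathcal X\to T$ be the universal family. Given $t\in T$, choose a curve $B$ as above such that the induced morphism $B\to T$ sends some point $b$ to $t$. By Claim \ref{claim:disjoint}, the proper map $(p,e)\colon Y\to B\times X$ is an embedding on every fiber, hence a closed embedding. As $Y$ is flat over $B$, it is the pullback of the universal family. So $\mathcal X_t=e(Y_b)\cong\bbP^d$.

Thus $\mathcal X\to T$ is a $\bbP^d$-bundle, and $\mathcal X$ is a variety. Distinct points of $T$ give distinct subvarieties of $X$, which are disjoint by Claim \ref{claim:disjoint}. The proper dominant morphism $\mathcal X\to X$ is therefore bijective. By Zariski's main theorem it is an isomorphism. We obtain a $\bbP^d$-bundle $\varphi\colon X\to T$, and $T$ is smooth because $X$ and $\varphi$ are.

The map $\sigma$ factors through the subbundle $T_{X/T}$, since it does so on $X^\circ$. Every fiber of $\varphi$ is a limit fiber, so $\sigma$ is standard on it by Claim \ref{claim:limit}. \qed

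\section{Proof of the hyperbolicity}\label{sec:hyperbolic}

Let $X$ and $\sF$ be as in Theorem \ref{thm:main}. By Proposition \ref{prop:uniruled}, (S1) and (S2), Theorem \ref{thm:bundle} applies. Let $\varphi\colon X\to T$ be the resulting $\bbP^d$-bundle.

\begin{prop}\label{prop:constant}
If $W$ is a projective manifold satisfying \eqref{star}, then every morphism $h\colon W\to T$ is constant.
\end{prop}

\begin{proof}
We may replace $W$ by $W\times_TX$, which has the same fundamental group. Then $Y=W\times_TX\to W$ has a section, so its Brauer class is trivial and $Y\cong\bbP(\sE)$. Let $e\colon Y\to X$ be the projection. The map $e^*\sF\to T_{Y/W}$ is injective on every fiber, so Proposition \ref{prop:family} provides a subbundle $\sM\subseteq\sE^*$.

Apply Lemma \ref{lem:flag} to $\sM^*$ and dualize. After a finite \'etale cover of $W$, the bundle $\sM$ has a filtration by subbundles whose graded pieces are numerically equivalent line bundles. Let $\sL\subseteq\sM$ be the first piece and $\sM\to\sL'$ the last one. The subbundle $\sL\subseteq\sE^*$ defines a section $s\colon W\to Y$ with $s^*\sO_Y(1)=\sL^*$. In the two cases of Proposition \ref{prop:family} we have, respectively,
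\[
s^*e^*\sF\cong(\sM/\sL)\otimes\sL^*\qquad\text{and}\qquad s^*e^*\sF\cong\sM\otimes\sL^* ,
\]
and $\rk\sM=d+1\geq2$ in the first case. So $s^*e^*\sF$ has the numerically trivial quotient $\sL'\otimes\sL^*$. By (S3), $e\circ s$ is constant, and so is $h=\varphi\circ e\circ s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\bbP^d$-bundle $\varphi$, with $d\geq r$, has been constructed above. Its base is hyperbolic by Lemma \ref{lem:entire} and Proposition \ref{prop:constant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The manifold $X$ satisfies \eqref{star}. This is clear under the first assumption. Under the second, every linear representation of $\pi_1(X)$ has finite image by \cite[Theorem 0.1]{BKT13}. Proposition \ref{prop:constant}, applied to $\varphi$, shows that $T$ is a point. Hence $X\cong\bbP^n$, and Lemma \ref{lem:Pd} describes $\sF$.
\end{proof}

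\begin{thebibliography}{ADK08}

\bibitem[ADK08]{ADK08} C. Araujo, S. Druel and S. J. Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008), 233--253.

\bibitem[AW01]{AW01} M. Andreatta and J. A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[BKT13]{BKT13} Y. Brunebarbe, B. Klingler and B. Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. \textbf{162} (2013), 2797--2813.

\bibitem[CP98]{CP98} F. Campana and T. Peternell, \emph{Rational curves and ampleness properties of the tangent bundle of algebraic varieties}, Manuscripta Math. \textbf{97} (1998), 59--74.

\bibitem[Dru04]{Dru04} S. Druel, \emph{Caract\'erisation de l'espace projectif}, Manuscripta Math. \textbf{115} (2004), 19--30.

\bibitem[Fuj87]{Fuj87} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

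\bibitem[Fuj90]{Fuj90} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge University Press, 1990.

\bibitem[Har70]{Har70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[HN13]{HN13} A. H\"oring and C. Novelli, \emph{Mori contractions of maximal length}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 215--228.

\bibitem[KO73]{KO73} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[LOY19]{LOY19} D. Li, W. Ou and X. Yang, \emph{On projective varieties with strictly nef tangent bundles}, J. Math. Pures Appl. \textbf{128} (2019), 140--151.

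\bibitem[LOY20]{LOY20} J. Liu, W. Ou and X. Yang, \emph{Projective manifolds whose tangent bundle contains a strictly nef subsheaf}, arXiv:2004.08507; J. Algebraic Geom. (2024). Statements and numbering refer to the preprint of April 2020.

\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 245--268.

\bibitem[Mor79]{Mor79} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[MS78]{MS78} S. Mori and H. Sumihiro, \emph{On Hartshorne's conjecture}, J. Math. Kyoto Univ. \textbf{18} (1978), 523--533.

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[OSS80]{OSS80} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser, 1980.

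\bibitem[Ou21]{Ou21} W. Ou, \emph{Foliations whose first Chern class is nef}, arXiv:2105.10309.

\bibitem[Wah83]{Wah83} J. Wahl, \emph{A cohomological characterization of $\bbP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\bibitem[Yam10]{Yam10} K. Yamanoi, \emph{On fundamental groups of algebraic varieties and value distribution theory}, Ann. Inst. Fourier \textbf{60} (2010), 551--563.

\end{thebibliography}

\end{document}
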